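\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Induced Forests and Degenerate Subgraphs\\ of $k$-degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_d(k)$ be the largest constant such that every $k$-degenerate graph on $n$ vertices has an induced $d$-degenerate subgraph on at least $\alpha_d(k)n$ vertices. We prove that $\alpha_1(k)=\frac{6}{3k+4}$ for every even $k$. This closes the gap left by Knauer, La, and Valicov, and completes the determination of the optimal ratio for induced forests in graphs of given degeneracy. We also determine both $\alpha_d(k)$ and $1-\alpha_d(k)$ up to a factor $1+o(1)$ as $k\to\infty$, uniformly in $d$. In particular, $1-\alpha_{k-1}(k)=(1+o(1))\frac{\ln k}{k}$. A conjecture of Clow, Kim, and Stacho predicts that $\alpha_d(k)=\frac{d+1}{k+1}$. We show that it holds asymptotically, but that for every $d\ge 2$ it fails at $k=d+1$.
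\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$k$-ordering} of a graph is a linear ordering of its vertices in which each vertex has at most $k$ later neighbors. The graphs that admit one are called \emph{$k$-degenerate}; they are exactly the graphs with no subgraph of minimum degree at least $k+1$. Thus the $1$-degenerate graphs are the forests. We write $\alpha_d(G)$ for the largest order of an induced $d$-degenerate subgraph of $G$. For $0\le d<k$, we write $\alpha_d(k)$ for the infimum of $\alpha_d(G)/|V(G)|$ over all nonempty $k$-degenerate graphs $G$. The following problem was studied for $d=1$ by Knauer, La, and Valicov~\cite{KLV22} and posed in general by Clow, Kim, and Stacho~\cite{CKS26}.

\begin{problem}\label{main-problem}
Determine $\alpha_d(k)$.
\end{problem}

The complete graph $K_{k+1}$ shows that
\begin{equation}\label{clique}
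\alpha_d(k)\le \frac{d+1}{k+1}.
\end{equation}
Equality holds when $d+1$ divides $k+1$, because greedy coloring then partitions a $k$-degenerate graph into $\frac{k+1}{d+1}$ induced $d$-degenerate subgraphs. This settles the case of forests when $k$ is odd. For even $k$ the clique is not extremal (see Figure~\ref{small figure}), and for even $k\ge4$ the best known bounds were
\[
\frac{2}{k+2}\le\alpha_1(k)\le\frac{6}{3k+4},
\]
both from~\cite{KLV22}. Our first result shows that the upper bound is the truth.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.8pt}]
\node[v,label=above:$q_0$] (a) at (0,1) {};
\node[v,label=left:$q_1$] (b) at (-1,0) {};
\node[v,label=right:$q_2$] (c) at (1,0) {};
\node[v,label=below:$y$] (y) at (0,-1) {};
\node[v,label=right:$w$] (w) at (2.6,0) {};
\draw (a)--(b)--(c)--(a) (b)--(y)--(c) (a)--(w)--(y);
\end{tikzpicture}
\caption{A $2$-degenerate graph whose largest induced forest has three vertices.}
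\label{small figure}
\end{figure}

\begin{thm}\label{forest-thm}
For every even $k\ge 2$, every $k$-degenerate graph on $n$ vertices has an induced forest on at least $\lceil\frac{6n}{3k+4}\rceil$ vertices. This is attained for infinitely many $n$, and so $\alpha_1(k)=\frac{6}{3k+4}$.
\end{thm}

Equivalently, such a graph has a feedback vertex set of size at most $\frac{3k-2}{3k+4}n$.

For general $d$, the following was proposed in the arXiv version of~\cite{CKS26}.

\begin{conj}\label{cks-conj}
If $k\ge 3$ and $d<k$, then $\alpha_d(k)=\frac{d+1}{k+1}$.
\end{conj}

The examples of~\cite{KLV22} already contradict this for $d=1$ and even $k$. The next statement refutes it for every $d\ge 2$.

\begin{prop}\label{small-prop}
If $k\ge 2$, then $\alpha_{k-1}(k)\le 1-\frac{2}{k+2+\lceil k/2\rceil}<\frac{k}{k+1}$.
\end{prop}

Our second theorem says that Conjecture~\ref{cks-conj} nevertheless predicts the proportion of retained vertices correctly to first order. When $d$ is close to $k$, however, it underestimates the proportion of deleted vertices by an unbounded factor.

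\begin{thm}\label{asymptotic-thm}
As $k\to\infty$, we have $\alpha_d(k)=(1+o(1))\frac{d+1}{k+1}$ uniformly for $0\le d<k$. If $k-d=o(\ln k)$, then $1-\alpha_d(k)=(1+o(1))\frac{\ln k}{k}$.
\end{thm}

We deduce Theorems~\ref{forest-thm} and~\ref{asymptotic-thm} from more precise statements. The first resembles in form a bound that Dvo\v{r}\'ak and Kelly~\cite{DK18} obtained for triangle-free planar graphs. They prove an inequality that is linear in the numbers of vertices and edges and loses one unit for each ``difficult'' component, and only afterwards apply Euler's formula. (Such correction terms appear earlier in work on independent sets, for instance in~\cite{HT01}.) For us, a $k$-ordering supplies the bound on the number of edges, and the difficult components belong to the forest that we construct rather than to the host graph.

\begin{define}
A component of a forest is \emph{difficult} if its number of vertices is odd and at least three.
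\end{define}

\begin{thm}\label{difficult-thm}
Let $G$ be a $k$-degenerate graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $k\ge2$ is even, then $G$ has an induced forest on at least
\[
\frac{2n-\lambda}{k+1}
\]
vertices, where $\lambda$ is the number of difficult components of that forest.
\item[(b)] If $0\le d<k$, then $\alpha_d(G)\ge\dfrac{(d+1)n}{k+1+d/2}$.
\end{enumerate}
\end{thm}

A forest on $f$ vertices has at most $f/3$ difficult components. Hence (a) gives $2n\le(k+\frac43)f$, which is the lower bound in Theorem~\ref{forest-thm}. Section~\ref{forest-section} contains the proof of Theorem~\ref{difficult-thm}, followed by the examples for Theorem~\ref{forest-thm} and Proposition~\ref{small-prop}.

\begin{define}\label{mu-def}
For $k\ge 2$ and $0\le d<k$, let $r=k-d$, and let
\[
I(x)=x-r-r\ln(x/r)\qquad\text{for } x\ge r.
\]
We let $\mu=\mu(k,d)$ denote the unique number greater than $r$ with $I(\mu)=\ln k$.
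\end{define}

\begin{thm}\label{mu-thm}
For every $\eps>0$ there is $k_0$ such that for all $k\ge k_0$ and $0\le d<k$,
\[
(1-\eps)\frac{\mu}{k}\le 1-\alpha_d(k)\le\frac{\mu+1}{k}.
\]
\end{thm}

Since $\mu\ge k-d+\ln k$, it follows that for each constant $C$, Conjecture~\ref{cks-conj} fails whenever $k-d\le C\ln k$ and $k$ is large. In Section~\ref{mu-section} we prove Theorem~\ref{mu-thm} and derive Theorem~\ref{asymptotic-thm}.

We end the introduction with the history of Problem~\ref{main-problem}. The degree-sequence bound of Alon, Kahn, and Seymour~\cite{AKS87} gives $\alpha_d(k)\ge\frac{d+1}{2k+1}$. Clow, Kim, and Stacho~\cite{CKS26} improved this to $\frac{d+1}{k+d+1}$, by scanning a $k$-ordering and keeping each vertex that has at most $d$ earlier kept neighbors. Our proof of Theorem~\ref{difficult-thm} starts from their count. It differs in that we keep a vertex whenever this is possible at all, which forces many edges between kept vertices.

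For forests, Fertin, Godard, and Raspaud~\cite{FGR02} showed that the optimal ratio for graphs of treewidth $k$ is $\frac{2}{k+1}$. Borowiecki, Drgas-Burchardt, and Sidorowicz~\cite{BDS14} proved that $\alpha_1(2)=\frac35$, which is the case $k=2$ of Theorem~\ref{forest-thm}. Knauer, La, and Valicov~\cite{KLV22} constructed the graphs showing $\alpha_1(k)\le\frac{6}{3k+4}$ for all even $k$, and proved that $\alpha_1(G)>\frac{2n}{k+2}$ for every such $k$ and every $k$-degenerate $G$. One can also obtain the lower bound in Theorem~\ref{forest-thm} by partitioning $G$ into $k/2-1$ forests and a $2$-degenerate graph and applying~\cite{BDS14} to the latter. We have not found this observation in the literature. Our proof is direct and does not use~\cite{BDS14}.

Better ratios are known for planar graphs, which are $5$-degenerate. Lukot'ka, Maz\'ak, and Zhu~\cite{LMZ15} proved $\alpha_4(G)\ge\frac89n$, and Gu, Kierstead, Oum, Qi, and Zhu~\cite{GKOQZ22} proved $\alpha_3(G)\ge\frac34n$. Triangle-free planar graphs are $3$-degenerate, and Dvo\v{r}\'ak and Kelly~\cite{DK18} proved that they satisfy $\alpha_2(G)\ge\frac45n$. By Proposition~\ref{small-prop}, the ratio for arbitrary $3$-degenerate graphs is at most $\frac57$.

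\section{Proof of Theorem~\ref{difficult-thm}}\label{forest-section}

\subsection{Preliminaries}

Fix a $k$-ordering of $G$ and an integer $d$ with $0\le d<k$. For $S\subseteq V(G)$, let $m(S)$ be the number of edges whose earlier end lies in $S$. Then
\begin{equation}\label{sparsity}
m(S)\le k|S|.
\end{equation}
This is the only way in which we use the degeneracy of $G$.

Go through the vertices from first to last. \emph{Accept} a vertex if, together with the vertices accepted so far, it induces a $d$-degenerate graph, and \emph{reject} it otherwise. Let $F$ and $X$ be the sets of accepted and rejected vertices. Then $G[F]$ is $d$-degenerate.

\begin{lemma}\label{witness}
For each $v\in X$ there is a set $W_v\subseteq F$ of vertices preceding $v$ such that $G[W_v\cup\{v\}]$ has minimum degree at least $d+1$. If $d=1$, then $v$ has two earlier neighbors in a single component of $G[F]$.
\end{lemma}
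\begin{proof}
Since $v$ was rejected, $v$ and the accepted vertices preceding it contain an induced subgraph of minimum degree at least $d+1$. This subgraph contains $v$, because $G[F]$ is $d$-degenerate. If $d=1$, the subgraph contains a cycle, and the cycle passes through $v$. The rest of the cycle is a path in $G[F]$ whose ends are two distinct earlier neighbors of $v$.
\end{proof}

\subsection{Counting edges}

We first take $d=1$. Assign each $v\in X$ to one component of the forest $G[F]$ in which it has two earlier neighbors. For the vertex set $T$ of a component, let $n(T)$ be $|T|$ plus the number of vertices assigned to it. The numbers $n(T)$ sum to $n$.

\begin{lemma}\label{linear lemma}
Every component $T$ of $G[F]$ satisfies $2n(T)\le|T|+m(T)+1$. If $|T|=1$, then $n(T)=1$.
\end{lemma}
\begin{proof}
The $|T|-1$ edges of $G[T]$ are counted by $m(T)$. So are two edges at each of the $n(T)-|T|$ vertices assigned to $T$. All these edges are distinct, and therefore
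\[
m(T)\ge|T|-1+2\bigl(n(T)-|T|\bigr).
\]
This rearranges to the first assertion. The second holds because no vertex has two neighbors in a set of size one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{difficult-thm}]
For (a), let $k\ge2$ be even and $d=1$. By Lemma~\ref{linear lemma} and~\eqref{sparsity}, every component $T$ of $G[F]$ satisfies
\[
2n(T)\le(k+1)|T|+1.
\]
Suppose that $T$ is not difficult. If $|T|$ is even, then the left side is even and the right side is odd, so $2n(T)\le(k+1)|T|$. If $|T|=1$, the same conclusion follows from $n(T)=1$. Summing over all components gives $2n\le(k+1)|F|+\lambda$, which is (a).

For (b), let $d$ be arbitrary and put $W=\bigcup_{v\in X}W_v$. By Lemma~\ref{witness}, each vertex of $W$ has at least $d$ neighbors in $W$, and each vertex of $X$ has at least $d+1$ earlier neighbors in $W$. Hence
\[
\tfrac{d}{2}|W|+(d+1)|X|\le m(W)\le k|W|.
\]
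As $W\subseteq F$, we obtain $(d+1)|X|\le(k-\frac d2)|F|$. Adding $(d+1)|F|$ to both sides proves (b).
\end{proof}

\subsection{Examples}

The construction in the next lemma is essentially that of Knauer, La, and Valicov~\cite{KLV22}. We include a verification for completeness.

\begin{lemma}\label{tight lemma}
For every even $k\ge2$ and every $t\ge1$, there is a $k$-degenerate graph $G$ on $1+t\cdot\frac{3k+4}{2}$ vertices with $\alpha_1(G)\le3t+1$.
\end{lemma}
\begin{proof}
Let $h=k/2$, and let $R_0$ consist of a single vertex. For $1\le i\le t$, take new disjoint sets $P_i$, $Q_i$, $\{b_i\}$, and $R_i$ of sizes $h+1$, $h$, $1$, and $h$. Add the edges needed to make each of
\[
R_{i-1}\cup P_i,\qquad P_i\cup Q_i,\qquad Q_i\cup\{b_i\},\qquad R_{i-1}\cup\{b_i\}\cup R_i
\]
a clique. Listing the vertices in the order $R_t,b_t,Q_t,P_t,R_{t-1},\dots,R_0$ gives a $k$-ordering.

Let $S$ induce a forest, so that $S$ has at most two vertices in any clique. Let $\delta_i=1$ if $S\cap R_i=\varnothing$, and $\delta_i=0$ otherwise. Let $s_i$ be the number of vertices of $S$ in $P_i\cup Q_i\cup\{b_i\}\cup R_i$. We claim that $s_i\le3+\delta_{i-1}-\delta_i$.

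If $\delta_{i-1}=1$, this holds because $S$ has at most two vertices in $P_i\cup Q_i$ and at most $2-\delta_i$ in $\{b_i\}\cup R_i$. Otherwise, choose $z\in S\cap R_{i-1}$. Then $S$ has at most one vertex in $\{b_i\}\cup R_i$, so $s_i\le3$. If $s_i=3$ and $\delta_i=1$, then $S$ contains $b_i$ and two vertices of $P_i\cup Q_i$. These two vertices form a triangle with $z$, a triangle with $b_i$, or a $4$-cycle with $z$ and $b_i$, a contradiction. This proves the claim.

Summing over $i$ gives $|S|\le|S\cap R_0|+\delta_0+3t=3t+1$.
\end{proof}

For $n=1+t\cdot\frac{3k+4}{2}$ we have $\lceil\frac{6n}{3k+4}\rceil=3t+1$. Thus Theorem~\ref{difficult-thm}(a) and Lemma~\ref{tight lemma} together prove Theorem~\ref{forest-thm}.

\begin{proof}[Proof of Proposition~\ref{small-prop}]
Start with a clique $Q=\{q_0,\dots,q_k\}$, and add a vertex $y$ adjacent to $q_1,\dots,q_k$. Cover $\{q_1,\dots,q_k\}$ by $\lceil k/2\rceil$ two-element subsets. For each such subset $A$, add a vertex $w_A$ adjacent to $y$ and to all of $Q\setminus A$. Figure~\ref{small figure} shows the case $k=2$. The resulting graph $G$ has $k+2+\lceil k/2\rceil$ vertices. Listing the vertices $w_A$, then $y$, and then $Q$ gives a $k$-ordering.

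It suffices to find, for every vertex $v$, a subgraph of $G-v$ of minimum degree at least $k$. If $v\notin Q$, take $G[Q]$. If $v=q_0$, take the clique $\{y,q_1,\dots,q_k\}$. Otherwise $v$ lies in one of the chosen subsets $A$, and we take the subgraph induced by $(Q\setminus\{v\})\cup\{y,w_A\}$. Here $y$ and $w_A$ are adjacent, and each has $k-1$ neighbors in $Q\setminus\{v\}$. Every vertex of the $k$-clique $Q\setminus\{v\}$ is adjacent to $y$ or to $w_A$. So this subgraph has minimum degree at least $k$.
\end{proof}

\section{Proof of Theorem~\ref{mu-thm}}\label{mu-section}

Throughout this section, $r$, $I$, and $\mu$ are as in Definition~\ref{mu-def}. The upper bound is a standard alteration argument~\cite{AS16}. For the lower bound we stack random bipartite graphs, each resembling the random hypergraphs with large transversal number of Alon~\cite{A90}. The main point is that a $d$-ordering of what remains after deletion need not respect the layers, so a transversal bound alone does not suffice.

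\subsection{Preliminaries}

We have $I(x)=\int_r^x\frac{t-r}{t}\,dt$. Thus $I$ is increasing and convex, $I(r)=0$, and $\frac{(x-r)^2}{2x}\le I(x)\le x-r$. Taking $x=\mu$ gives
\begin{equation}\label{mu bounds}
\mu\ge r+\ln k\qquad\text{and}\qquad(\mu-r)^2\le2\mu\ln k.
\end{equation}

\begin{lemma}\label{upper lemma}
For all $k\ge2$ and $0\le d<k$, we have $1-\alpha_d(k)\le\frac{\mu+1}{k}$.
\end{lemma}
\begin{proof}
We may assume $\mu\le k$. Fix a $k$-ordering of a graph $G$ on $n$ vertices. Form $X_0$ by including each vertex independently with probability $p=\mu/k$. Let $X_1$ be the set of vertices with more than $d$ later neighbors outside $X_0$. Then $G-(X_0\cup X_1)$ is $d$-degenerate.

Let $\xi$ be binomial with parameters $k$ and $p$, and let $y=r/\mu<1$. A given vertex lies in $X_1$ with probability at most
\[
\Pr(\xi\le r)\le y^{-r}\,\mathbb{E}\bigl[y^{\xi}\bigr]\le y^{-r}e^{-\mu(1-y)}=e^{-I(\mu)}=\frac1k.
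\]
Hence the expected size of $X_0\cup X_1$ is at most $(\mu+1)n/k$.
\end{proof}

We turn to the lower bound. Fix $\eps$ with $0<\eps<\frac13$. Since $\eps$ is arbitrary, it is enough to prove that
\begin{equation}\label{goal}
1-\alpha_d(k)\ge(1-3\eps)\frac{\mu}{k}
\end{equation}
whenever $k$ is large in terms of $\eps$. Put $x=(1-\eps)\mu$. If $x\le r$, then \eqref{goal} follows from \eqref{clique}, which says that $1-\alpha_d(k)\ge\frac{r}{k+1}$.

We may therefore assume $x>r$. Then $\mu-r>\eps\mu$, and \eqref{mu bounds} gives $\mu<2\eps^{-2}\ln k$. By convexity, $I(x)\le\frac{x-r}{\mu-r}I(\mu)\le\frac{x}{\mu}I(\mu)$. Thus
\begin{equation}\label{x bounds}
1\le r<x<2\eps^{-2}\ln k\qquad\text{and}\qquad I(x)\le(1-\eps)\ln k.
\end{equation}
The estimates below depend on $d$ only through \eqref{x bounds}, and so they are uniform in $d$.

\subsection{The layered graph}

Set
\[
a=\lceil8/\eps\rceil,\qquad\theta=k^{-1+\eps/2},\qquad\sigma=k^{-1+\eps/4}.
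\]
Let $M$ be an integer that is large in terms of $k$ and $\eps$. Take disjoint sets $V_0,\dots,V_a$ with
\[
|V_i|=n_i=Mk\,a^{a-i}(a-1)^i.
\]
Independently for each $i<a$ and each $u\in V_i$, join $u$ to a uniformly random $k$-element subset of $V_{i+1}$. The resulting graph $G$ is $k$-degenerate, as we see by listing the layers in order. We write $e(B,Z)$ for the number of edges between disjoint sets $B$ and $Z$.

\begin{lemma}\label{random lemma}
With positive probability, the following hold for every $i\in\{1,\dots,a-1\}$, where $N=n_i$.
\begin{enumerate}
\item[(i)] If $Y,B\subseteq V_i$ are disjoint, $|Y|=\lfloor xN/k\rfloor$, and $|B|=N/k$, then at least $2\theta N$ vertices of $V_{i-1}$ have exactly $r-1$ neighbors in $Y$ and at least one neighbor in $B$.
\item[(ii)] If $B\subseteq V_i$, $Z\subseteq V_{i+1}$, $|B|=N/k$, and $|Z|\le2\sigma N$, then $e(B,Z)<\theta N$.
\item[(iii)] At most $N/k$ vertices of $V_{i+1}$ have fewer than $(1+\frac1{2a})k$ neighbors in $V_i$.
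\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$, and note that $N/2\le n_{i+1}\le N\le n_{i-1}$. We use the fact that for $0<\gamma\le1$, a set of size at most $N$ has at most $(e/\gamma)^{\gamma N}$ subsets of size at most $\gamma N$.

For (i), fix $Y$ and $B$. As $M\to\infty$, the probability that a given vertex of $V_{i-1}$ has exactly $r-1$ neighbors in $Y$ and exactly one in $B$ tends to
\[
\pi=\frac{k!}{(r-1)!\,d!}\left(\frac xk\right)^{r-1}\frac1k\left(1-\frac{x+1}{k}\right)^{d}.
\]
By \eqref{x bounds}, we have $k!/d!=(1-o(1))k^r$, and the last factor is at least $(1-o(1))e^{-x-1}$. Also $(r-1)!\le e(r/e)^r$. Therefore, for large $k$,
\[
\pi\ge(1-o(1))\frac{e^{-I(x)}}{e^2x}\ge(1-o(1))\frac{k^{-1+\eps}}{e^2x}\ge5\theta.
\]
So for large $M$, the number of vertices counted in (i) is a binomial variable with mean at least $4\theta N$. By Chernoff's bound, it is less than $2\theta N$ with probability at most $e^{-\theta N/2}$. There are at most $(ek)^{(x+1)N/k}\le e^{\theta N/4}$ choices of $Y$ and $B$. Hence (i) fails with probability at most $e^{-\theta N/4}$.

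For (ii), fix $B$ and $Z$, and let $t=\lceil\theta N\rceil$. Any $t$ specified pairs in $B\times Z$ are all edges with probability at most $(k/n_{i+1})^t$. Thus
\[
\Pr\bigl(e(B,Z)\ge t\bigr)\le\left(\frac{e\,|B|\,|Z|\,k}{t\,n_{i+1}}\right)^{t}\le\left(\frac{4e\sigma}{\theta}\right)^{t}\le e^{-\theta N}.
\]
There are at most $(ek)^{N/k+2\sigma N}\le e^{\theta N/2}$ choices of $B$ and $Z$. Hence (ii) fails with probability at most $e^{-\theta N/2}$.

For (iii), the number of neighbors in $V_i$ of a vertex of $V_{i+1}$ is binomial with mean $\frac{a}{a-1}k\ge(1+\frac1a)k$. By Chernoff's bound, it is less than $(1+\frac1{2a})k$ with probability at most $e^{-ck}$, where $c>0$ depends only on $a$. By Markov's inequality, (iii) fails with probability at most $ke^{-ck}$.

Summed over the $a-1$ values of $i$, these probabilities total less than one when $k$, and then $M$, are large enough.
\end{proof}

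From now on, $G$ is a fixed graph with the properties in Lemma~\ref{random lemma}.

\subsection{Deleting vertices}

Let $X\subseteq V(G)$ be such that $G-X$ is $d$-degenerate, and write $X_i=X\cap V_i$.

\begin{lemma}\label{three layers}
Let $i\in\{1,\dots,a-1\}$ and $N=n_i$. Then $|X_i|>xN/k$, or $|X_{i-1}|>\sigma N$, or $|X_{i+1}|>\sigma N$.
\end{lemma}
\begin{proof}
Assume that all three inequalities fail. Choose $Y$ with $X_i\subseteq Y\subseteq V_i$ and $|Y|=\lfloor xN/k\rfloor$. The graph
\[
H=G\bigl[(V_{i-1}\setminus X)\cup(V_i\setminus Y)\cup(V_{i+1}\setminus X)\bigr]
\]
is a subgraph of $G-X$, so it has a $d$-ordering. In the rest of the proof, ``precedes'' and ``later'' refer to this ordering. Let $B$ consist of the first $N/k$ vertices of $V_i\setminus Y$. Let $Z'$ be the set of vertices of $V_{i+1}\setminus X$ that precede some vertex of $B$, and put $Z=Z'\cup X_{i+1}$.

We first bound $|Z|$. A vertex of $Z'$ precedes all of $V_i\setminus(Y\cup B)$, so it has at most $d<k$ neighbors in that set. Unless it is one of the exceptional vertices in Lemma~\ref{random lemma}(iii), it therefore has more than $\frac{k}{2a}$ neighbors in $Y\cup B$. There are $k|Y\cup B|\le(x+1)N$ edges between $Y\cup B$ and $V_{i+1}$. Hence
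\[
|Z'|\le\frac Nk+\frac{2a(x+1)N}{k}\le\sigma N.
\]
Thus $|Z|\le2\sigma N$, and Lemma~\ref{random lemma}(ii) gives $e(B,Z)<\theta N$.

Now let $U$ be the set of vertices of $V_{i-1}$ with exactly $r-1$ neighbors in $Y$ and at least one in $B$. A vertex $u\in U\setminus X$ has exactly $k-(r-1)=d+1$ neighbors in $V_i\setminus Y$, so the first of them precedes $u$. This first neighbor lies in $B$, since $B$ is an initial segment of $V_i\setminus Y$ that contains a neighbor of $u$. So every vertex of $U\setminus X$ is a later neighbor of some vertex of $B$.

On the other hand, a vertex $b\in B$ has $k$ neighbors in $V_{i+1}$, and those outside $Z$ belong to $H$ and are later than $b$. As $b$ has at most $d<k$ later neighbors in all, it has at most $e(\{b\},Z)$ later neighbors in $V_{i-1}$. Summing over $B$ gives $|U\setminus X|\le e(B,Z)<\theta N$. Consequently
\[
|U|<\theta N+|X_{i-1}|\le\theta N+\sigma N\le2\theta N,
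\]
contrary to Lemma~\ref{random lemma}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mu-thm}]
By Lemma~\ref{upper lemma}, it remains to prove \eqref{goal}. Let $\kappa=\frac{x}{k\sigma}=xk^{-\eps/4}$, which tends to zero by \eqref{x bounds}. In each of the three cases of Lemma~\ref{three layers},
\[
|X_i|+\kappa\bigl(|X_{i-1}|+|X_{i+1}|\bigr)\ge\frac xk\,n_i.
\]
Let $n=|V(G)|$. Every layer has at least $(1-\frac1a)^an_0\ge n_0/4$ vertices, so $n_0+n_a\le2n_0\le8n/a\le\eps n$. Summing the displayed inequality over $i\in\{1,\dots,a-1\}$ gives
\[
(1+2\kappa)|X|\ge\frac xk(1-\eps)n=(1-\eps)^2\frac{\mu}{k}\,n.
\]
For large $k$, this implies $|X|\ge(1-3\eps)\frac{\mu}{k}n$. Since $X$ was an arbitrary set whose deletion leaves a $d$-degenerate graph, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic-thm}]
For the first assertion, the upper bound is \eqref{clique}. If $d\le k^{2/3}$, the lower bound follows from Theorem~\ref{difficult-thm}(b). Suppose $d>k^{2/3}$. For large $k$, \eqref{mu bounds} implies $\mu\le2k$, and hence $\mu\le r+2\sqrt{k\ln k}$. Lemma~\ref{upper lemma} now gives
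\[
\alpha_d(k)\ge\frac{d-1-2\sqrt{k\ln k}}{k}=(1-o(1))\frac{d+1}{k+1}.
\]

For the second assertion, suppose $r=o(\ln k)$. Then $r/\mu\to0$ by \eqref{mu bounds}, and so
\[
\ln k=I(\mu)=\mu\left(1-\frac r\mu-\frac r\mu\ln\frac\mu r\right)=(1-o(1))\mu.
\]
The assertion follows from Theorem~\ref{mu-thm}.
\end{proof}

For $d\ge2$ our answer to Problem~\ref{main-problem} is only asymptotic: we do not determine $\alpha_d(k)$ exactly when $d+1$ does not divide $k+1$. In the smallest such case, Theorem~\ref{difficult-thm}(b) and Proposition~\ref{small-prop} give $\frac35\le\alpha_2(3)\le\frac57$. We also do not know whether equality in \eqref{clique} forces $d+1$ to divide $k+1$.

\end{document}
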